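# Strict comparison implies stable rank one: a short proof of the Fu–Lin theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Lin proved that five regularity conditions are equivalent for a separable, simple, non-elementary C\*-algebra with a nonzero densely defined 2-quasitrace and strict comparison. We give a short, elementary proof that all five conditions always hold. The proof needs neither separability nor additivity of quasitraces.

## 1. Introduction

Throughout, $A$ is a simple, non-elementary C\*-algebra with a nonzero densely defined 2-quasitrace and with strict comparison. The map $\Gamma$ sends a Cuntz class to its rank function. Definitions are recalled in Section 2.

**Main Theorem.** *All of the following hold. In particular, they are equivalent.*

1. *$A$ has tracial approximate oscillation zero.*
2. *$\Gamma$ is surjective and $A$ has stable rank one.*
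3. *$A$ has stable rank one.*
4. *$\Gamma$ is surjective and $A$ has almost stable rank one.*
5. *$A$ has property (TM).*

The equivalence, for separable $A$, is [FL, Theorem 1.1]. The hypothesis "non-elementary" is tacit there and explicit in [L, Corollary 1.2]. It is necessary, since $M_n$ and $\mathcal K$ satisfy (3) but not (2).

### Previous results

Fu and Lin pass to the quotient of $\ell^\infty(A)$ by the quasitrace kernel. Assuming (1), they prove real rank zero, cancellation and stable rank one for this quotient. They then divide projections in it, and lift matrix cones and nilpotents from it. For (3)⇒(2) they quote the rank realization theorem of Thiel [T1] and Antoine–Perera–Robert–Thiel [APRT].

Lin [L] later showed that surjectivity of $\Gamma$ implies (1), and hence, by [FL], stable rank one. Fu [F] used [APRT] to prove (3)⇒(1) without strict comparison.

Recently Thiel [T2] gave a short proof that strict comparison *by traces* implies almost divisibility. With [L] and [FL], this gives all five conditions for separable $A$ whose quasitraces are traces. That route still reaches stable rank one through [FL]. It also uses additivity of traces, and quasitraces need not be traces [O].

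### What is new

The main new step is a direct proof that strict comparison implies stable rank one. If a limit of invertibles has a kernel, then adding an element of sufficiently small rank gives another limit of invertibles. Finitely many such steps, all preserving the same kernel, lead from $|y|$ arbitrarily close to $y$. No divisibility is needed (Section 3).

Surjectivity of $\Gamma$ follows from a short Baire category proof of Riesz interpolation and a greedy halving argument (Section 4). Conditions (1) and (5) then come from a single construction (Section 5).

We use no sequence algebras or lifting theorems, and no result of [FL], [L], [F], [T1], [T2] or [APRT]. The only inputs are the basic facts in Section 2. To my knowledge, the conclusion that (1)–(5) always hold is new for general quasitraces.

## 2. Definitions and standard facts

Let $E=A\otimes\mathcal K$, let $P$ be its Pedersen ideal, and identify $M_n(E)$ with $E$ as usual. For $a\in E_+$ put
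$$\operatorname{Her}(a)=\overline{aEa},\qquad a_\varepsilon=(a-\varepsilon)_+ .$$
Let $\chi_\delta$ be the continuous function that is $0$ on $[0,\delta/2]$, is $1$ on $[\delta,\infty)$, and is linear in between. The minimal unitization of $B$ is $\tilde B$. For arbitrary $x,y\in E$, we write $x\precsim y$, or $[x]\le[y]$, if $x^*x$ is Cuntz subequivalent to $y^*y$.

Fix a nonzero $e_0\in P_+$. Let $Q$ be the set of 2-quasitraces $\tau$ on $P$ with $\tau(e_0)=1$, with the topology of pointwise convergence. It is a compact convex base of the cone of densely defined 2-quasitraces. For $a\in P_+$ and $x\in E$, define functions on $Q$ by
$$\hat a(\tau)=\tau(a),\qquad d(x)(\tau)=d_\tau(x)=\lim_{\delta\to0}\tau(\chi_\delta(|x|)).$$
We call $d(x)$ the *rank* of $x$. Inequalities between functions are pointwise on $Q$.

* *Strict comparison* means that $d(x)<d(y)$ implies $x\precsim y$.
* *$\Gamma$ is surjective* if the supremum of every increasing sequence of strictly positive continuous affine functions on $Q$ is a rank.
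* $B$ has *stable rank one* if $GL(\tilde B)$ is dense in $\tilde B$. The algebra $A$ has *almost stable rank one* if $B\subset\overline{GL(\tilde B)}$ for every hereditary subalgebra $B\subset A$.
* The *oscillation* of $b\in P_+$ is $\omega(b)=\lim_{\delta\to0}\sup_Q\big(d(b)-\widehat{\chi_\delta(b)}\big)$. Condition (1) asks that every $a\in P_+$ be approximable, modulo Cuntz-null sequences, by sequences $b_k\in\operatorname{Her}(a)_+$ with $\|b_k\|\le\|a\|$ and $\omega(b_k)\to0$. Norm-null sequences are Cuntz-null, and we will obtain $\|a-b_k\|\to0$.
* *Property (TM)* asks that, for all $a\in P_+$, $n\ge1$ and $\varepsilon>0$, there be a c.p.c. order zero map $\varphi:M_n\to\operatorname{Her}(a)$ with $\|a-\varphi(1)a\|_2<\varepsilon$. Here $\|x\|_2=\sup_{\tau\in Q}\tau(x^*x)^{1/2}$.

Every compact set of quasitraces lies in $[0,L]\cdot Q$ for some $L$. So our estimates also cover the other normalizations used in [FL].

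We use the following standard facts. See [BH], [CEI], [ERS] and [P, §5.6] for (F1) and (F3), and [R2, §2] for (F2).

**(F1)** We have $x\sim x^*\sim|x|$ and $x+y\precsim x\oplus y$. Any limit of elements $sxt$, with $s,t\in\tilde E$, is $\precsim x$. For positive $a,b$, the relation $a\le b$ implies $a\precsim b$, and $ab=0$ implies $a+b\sim a\oplus b$. Increasing sequences of Cuntz classes have suprema, and $[a]=\sup_\varepsilon[a_\varepsilon]$. Each $d_\tau$ preserves order, direct sums and these suprema.

**(F2)** Let $a,b\in E_+$. If $\|a-b\|<\varepsilon$, then $a_\varepsilon\precsim b$. If $a\precsim b$ and $g\ge0$ is continuous and vanishes near $0$, then there are $\delta>0$ and $r\in E$ with
$$r^*r=g(a),\qquad rr^*\in\operatorname{Her}(b_\delta).$$
The polar decomposition of $r$ gives an isomorphism $\operatorname{Her}(r^*r)\to\operatorname{Her}(rr^*)$ taking $r^*r$ to $rr^*$. Working in $M_m(E)$, we also get: if $[a]\le m[b]$ and $\varepsilon>0$, then $a_\varepsilon=\sum_{i=1}^m t_i^*t_i$ with $t_i\in\overline{b_\delta E}$ for some $\delta>0$.

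**(F3)** Each $\tau\in Q$ is faithful, order preserving, and linear on commutative \*-subalgebras of $P$. For $a\in P_+$, we have $\operatorname{Her}(a)\subset P$, the function $\hat a$ is continuous and affine, and $d(a)$ is bounded. For $a\in E_+$ we have $\chi_\delta(a)\in P$ and
$$d(a_\delta)\le\widehat{\chi_\delta(a)}\le d(a_{\delta/2}).$$
Thus ranks are lower semicontinuous. Compactness of $Q$ has two consequences. First, $\inf_Q d(x)>0$ for $x\ne0$. Second, if $f$ is continuous and $f<d(a)$, then $f<\widehat{\chi_\delta(a)}$ and $f<d(a_\delta)$ for all small $\delta$.

**(F4)** For every $\gamma>0$ there is a nonzero $c\in E_+$ with $d(c)<\gamma$. Indeed, $A$ is non-elementary, so by Glimm's lemma [RR, Proposition 3.10] the algebra $\operatorname{Her}(e_0)$ contains any finite number of orthogonal, equivalent, nonzero positive elements.

**(F5)** (Approximate complements, [RW, §7].) If $y\precsim a$ are positive and $\delta>0$, there is $e\in E_+$ with
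$$[y_\delta]+[e]\le[a]\le[y]+[e].$$
To see this, take $r$ with $r^*r=y_{\delta/2}$ and $q=rr^*\in\operatorname{Her}(a)$. Put $h=(\delta/2-q)_+\in\tilde E$ and $e=hah\in\operatorname{Her}(a)$. The first inequality holds because $e$ is orthogonal to $q_{\delta/2}\sim y_\delta$. The second holds because $q+h$ is invertible, so that $a\precsim a^{1/2}(q+h)\precsim q\oplus e$.

## 3. Stable rank one

Let $B$ be a nonzero hereditary subalgebra of $E$, and put $G=\overline{GL(\tilde B)}$. The set $G$ is closed under products and contains all positive elements. Polar decomposition of invertibles shows:
$$\text{every }y\in G\text{ is a limit of elements }u|y|\text{ with }u\in\tilde B\text{ unitary.}\tag{3.1}$$

**Lemma 1.** *Let $y\in G$, $b\in B_+$ and $z\in B$. If $yb=0$ and $3d(z)<d(b)$, then $y+z\in G$.*

*Proof.* By (3.1), it suffices to show that $|y|+u^*z\in G$ for every unitary $u$. Since $|y|b=0$ and $d(u^*z)=d(z)$, we may assume that $y=h^2$ with $h\ge0$ and $hb=0$. Let $\lambda>0$, and choose $0<\eta<\lambda$ with $\eta\|z\|<\lambda^4$.

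We first find a large part of the kernel of $h$ that is almost orthogonal to $z$. Put
$$w=|z|+|z^*|,\qquad k=\big(b(\eta-w)b\big)_+,\qquad J=\overline{bkE}.$$
Since $kb(\eta-w)bk=k^3\ge0$, we have
$$ht=0\quad\text{and}\quad t^*wt\le\eta\,t^*t\qquad\text{for all }t\in J.\tag{3.2}$$
Also $k^3\le\eta\,kb^2k$ and $\eta b^2\le k+bwb$. Therefore
$$d(b)\le d(k)+d(w)\le d(bk)+2d(z),$$
and so $d(z)<d(bk)$.

By strict comparison and (F2), there is $r\in B\cap J$ with $r^*r=|z|_\eta$. Let $z=v|z|$ be the polar decomposition in $E^{**}$, and put $s=rv^*$. Then $s\in E$, since $r\in\overline{E|z|}$ and $|z|v^*=z^*$. Moreover,
$$ss^*=rr^*,\qquad s^*s=|z^*|_\eta,\qquad s^*r=v|z|_\eta .$$
In particular $s\in B\cap J$ and $\|s^*r-z\|\le\eta$.

Let $t$ be $r$ or $s$. Then $t^*t\le w$ and $\|t\|^2\le\|z\|$, so (3.2) gives
$$\|t^2\|^2=\|t^*(t^*t)t\|\le\|t^*wt\|\le\eta\|z\|<\lambda^4 .$$
Hence $t$ has spectral radius less than $\lambda$. As $ht=0$, the element
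$$\lambda+h+t=\lambda^{-1}(\lambda+h)(\lambda+t)$$
is invertible in $\tilde B$. So is
$$(\lambda+h+s)^*(\lambda+h+r)=(\lambda+h)^2+\lambda(r+s^*)+s^*r .$$
This tends to $h^2+z$ as $\lambda\to0$. ∎

**Theorem 2.** *Every hereditary subalgebra $B$ of $E$ has stable rank one.*

*Proof.* It suffices to show that $x=1+w\in G$ for $w\in B\cap P$, since scalar multiples of such elements are dense in $\tilde B$.

Suppose that $|x|$ is invertible. Then $v=x|x|^{-1}$ is an isometry in $\mathbb C1+H$, where $H=\operatorname{Her}(w^*w+ww^*)$. The projection $p=v^*v-vv^*$ lies in $H$. So do the orthogonal, equivalent projections $v^jpv^{*j}$ for $j\ge0$. Thus $n\,d(p)\le d(w^*w+ww^*)<\infty$ for all $n$. Hence $p=0$ and $x$ is invertible.

Suppose that $|x|$ is not invertible. Let $0<\delta<1$ and put
$$b=(\delta/2-|x|)_+,\qquad y=x\chi_\delta(|x|),\qquad t=y-|y|.$$
Then $b\ne0$, $\|x-y\|\le\delta$, and $yb=|y|b=tb=0$. Both $b$ and $t$ lie in $B$, because $x\in1+B$.

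By (F3) and (F4), choose $c\ne0$ with $3d(c)<d(b)$. By simplicity, the span of $EcE$ is dense in $E$. Since $t\in\overline{tEt}$, the element $t$ is a limit of sums $z_1+\dots+z_m$ with $z_i\in tEcEt\subset B$. Each $z_i$ satisfies $z_ib=0$ and $3d(z_i)<d(b)$.

Start from $|y|\in G$ and add the $z_i$ one at a time. Every partial sum annihilates $b$, so Lemma 1 applies at each step and gives $|y|+z_1+\dots+z_m\in G$. Hence $y=|y|+t\in G$. Letting $\delta\to0$ gives $x\in G$. ∎

The reduction to zero divisors and the use of nilpotents go back to Rørdam [R1]; see also Robert [Rob].

## 4. Surjectivity of $\Gamma$

The next lemma is the Riesz interpolation theorem of [APRT], with a different proof. Using infima of Cuntz classes to realize ranks is an idea from [T1] and [APRT].

**Lemma 3.** *Let $a,b\in E_+$ and $y_1,\dots,y_m\precsim a,b$. Then there is $x\in\overline{aEb}$ with $y_i\precsim x$ for all $i$. Consequently, if two finite families satisfy $y_i\precsim z_j$ for all $i,j$, there is $x$ with $y_i\precsim x\precsim z_j$ for all $i,j$.*

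*Proof.* Put $X=\overline{aEb}$. Fix a positive $y\precsim a,b$ and $\varepsilon>0$. We show that $\{x\in X:y_{2\varepsilon}\precsim x\}$ has dense interior in $X$. Baire's theorem, applied to these sets for $y=|y_i|$ and $\varepsilon=1/n$, then gives the first assertion.

By (F2), there are contractions $\alpha\in\overline{aE}$ and $\beta\in\overline{bE}$ with $\alpha^*\alpha=\beta^*\beta=\chi_\varepsilon(y)$. Let $x\in X$. Then $x\beta\alpha^*\in\operatorname{Her}(a)$. By Theorem 2, there is an invertible $g\in\operatorname{Her}(a)^\sim$ as close to $x\beta\alpha^*$ as we like. Put
$$x'=x+(g-x\beta\alpha^*)\alpha\beta^*\in X .$$
Then $\|x'-x\|\le\|g-x\beta\alpha^*\|$. Since $\chi_\varepsilon(y)y_\varepsilon=y_\varepsilon$, we have $x'\beta y_\varepsilon=g\alpha y_\varepsilon$. Thus
$$y_\varepsilon=\alpha^*g^{-1}x'\beta y_\varepsilon\precsim x'.$$
By (F2), $y_{2\varepsilon}\precsim|x'|_\delta$ for some $\delta>0$, and $|x'|_\delta\precsim x''$ for all $x''$ near $x'$. So $x'$ is an interior point, as required.

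Every element of $X$ is $\precsim a,b$. The second assertion therefore follows by induction on the number of the $z_j$. ∎

Next we halve a Cuntz class, with an error that is small at one prescribed quasitrace.

**Lemma 4.** *Let $a\in E_+$ have bounded rank, let $\tau\in Q$, and let $\varepsilon>0$. There are positive $y,e\precsim a$ with*
$$2[y]\le[a]\le2[y]+[e]\qquad\text{and}\qquad d_\tau(e)<\varepsilon .$$

*Proof.* Choose a nonzero $c\in E_+$ with $d(c)<\varepsilon/2$. By strict comparison, $[a]\le m[c]$ for some $m$. Put
$$\eta=\varepsilon/(2m),\qquad S=\sup\{d_\tau(y):2[y]\le[a]\}<\infty .$$
Choose $y\ge0$ and $\delta>0$ with $2[y]\le[a]$ and $d_\tau(y_\delta)>S-\eta$. By (F5) there is $e\ge0$ with
$$2[y_\delta]+[e]\le[a]\le2[y]+[e].$$
If $v\in\operatorname{Her}(e)$ and $v^2=0$, then $2[v]=[v^*v+vv^*]\le[e]$, and so $2[y_\delta\oplus v]\le[a]$. By the definition of $S$,
$$d_\tau(v)<\eta\qquad\text{whenever }v\in\operatorname{Her}(e)\text{ and }v^2=0.\tag{4.1}$$

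Let $\kappa>0$. Since $[e]\le m[c]$, (F2) gives $e_\kappa=\sum_{i=1}^m t_i^*t_i$ with $t_i\precsim c,e$. Lemma 3 gives $x\in\overline{cEe}$ with $t_i\precsim x$ for all $i$. Then $u=x^*x\in\operatorname{Her}(e)$ satisfies $u\precsim c$ and $[e_\kappa]\le m[u]$. By (F2) again, there is $\theta>0$ such that
$$e_{2\kappa}=\sum_{i=1}^m s_i^*s_i,\qquad s_i\in\overline{u_\theta E}.$$
Both $s_i^*s_i$ and $s_is_i^*$ lie in $\operatorname{Her}(e)$, so $s_i$ does too.

Put $h=(\theta-u)_+\in\tilde E$. Then $hs_i=0$, so $s_ih$ is a square-zero element of $\operatorname{Her}(e)$. Since $u+h$ is invertible,
$$e_{2\kappa}\sim e_{2\kappa}(u+h)=e_{2\kappa}u+\sum_{i=1}^m s_i^*(s_ih).$$
By (4.1), $d_\tau(e_{2\kappa})\le d_\tau(c)+m\eta$. Letting $\kappa\to0$ gives $d_\tau(e)\le d_\tau(c)+\varepsilon/2<\varepsilon$. ∎

Interpolation turns this pointwise statement into a uniform one.

**Lemma 5.** *For every nonzero $a\in P_+$ and $\varepsilon>0$, there is $x\in E$ with $|d(x)-\hat a|<\varepsilon$ on $Q$.*

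*Proof.* A *bracket* for a function $f$ on $Q$ is a pair $y,z\in E_+$ of bounded rank with $d(y)\le f<d(z)$ on all of $Q$. Its *width at $\tau$* is $d_\tau(z)-d_\tau(y)$.

Fix $\tau\in Q$. Given a bracket $(y,z)$ for $f$, Lemma 4 provides
$$2[y']\le[y]\le2[y']+[e],\qquad 2[z']\le[z]\le2[z']+[e'],$$
with $d_\tau(e)$ and $d_\tau(e')$ as small as we like. Then $(y',z'\oplus e')$ is a bracket for $f/2$. Its width at $\tau$ is at most half the old width, plus $d_\tau(e)+d_\tau(e')$.

Let $n=2^k$, and consider the finite sum $w=\bigoplus_{j\ge1}a_{j/n}$ (compare [T2, Lemma 2.2]). For $t>0$, the number of $j\ge1$ with $j/n<t$ lies between $nt-1$ and $nt$. Integrating against the measure that each quasitrace induces on the spectrum of $a$ gives
$$d(w)\le n\hat a\le d(w)+d(a).$$
So $(w,\,w\oplus a\oplus a)$ is a bracket for $n\hat a$, of width $2d_\tau(a)$ at $\tau$. Choose $k$ with $2d_\tau(a)/2^k<\varepsilon$, and halve this bracket $k$ times with small enough errors. We get a bracket $(y,z)$ for $\hat a$ of width less than $\varepsilon$ at $\tau$.

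By (F3), $(y,z_\delta)$ is still a bracket for $\hat a$ for some $\delta>0$. Its width is bounded by the upper semicontinuous function $\widehat{\chi_\delta(z)}-d(y)$, whose value at $\tau$ is less than $\varepsilon$. So its width is less than $\varepsilon$ on a neighbourhood of $\tau$.

By compactness, there are finitely many brackets $(y_i,z_i)$ for $\hat a$ such that at every point of $Q$ one of them has width less than $\varepsilon$. Since $d(y_i)\le\hat a<d(z_j)$, strict comparison gives $y_i\precsim z_j$ for all $i,j$. Take $x$ from Lemma 3. For each $i$, both $d(x)$ and $\hat a$ lie between $d(y_i)$ and $d(z_i)$. Hence $|d(x)-\hat a|<\varepsilon$. ∎

**Theorem 6.** *The map $\Gamma$ is surjective.*

*Proof.* Direct sums show that $C=\{\hat a:a\in P_+\}$ is a convex cone. We claim that its uniform closure contains every continuous affine $f\ge0$ on $Q$ (compare [ERS, Theorem 5.7]).

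Every bounded functional on the continuous real affine functions on $Q$ is a difference of nonnegative multiples of two point evaluations. So if the claim fails for $f$, the Hahn–Banach theorem gives $s,t\ge0$ and $\tau_1,\tau_2\in Q$ with
$$\sigma:=s\tau_1-t\tau_2\ge0\ \text{ on }P_+,\qquad sf(\tau_1)<tf(\tau_2).$$
Apart from positivity, the quasitrace axioms are linear identities. Hence $\sigma$ is a quasitrace on $P$, and it is a 2-quasitrace because $E$ is stable. Write $\sigma=r\tau_3$ with $r\ge0$ and $\tau_3\in Q$. Then $sf(\tau_1)=tf(\tau_2)+rf(\tau_3)\ge tf(\tau_2)$, a contradiction.

By the claim and Lemma 5, every continuous affine $f\ge0$ is a uniform limit of ranks.

Now let $f=\sup f_n$, where $(f_n)$ is an increasing sequence of strictly positive continuous affine functions. After replacing $f_n$ by $\frac n{n+1}f_n$, we have $f_n<f_{n+1}$. Approximating $(f_n+f_{n+1})/2$, choose $x_n$ with $f_n<d(x_n)<f_{n+1}$. By strict comparison the classes $[x_n]$ increase, and their supremum has rank $f$. ∎

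## 5. Oscillation zero and property (TM)

The conjugation argument in Case 2 below is modelled on [FL, Theorem 5.10], which follows [EGLN, Lemma 7.2].

**Theorem 7.** *Every $a\in P_+$ is a norm limit of elements $b_k\in\operatorname{Her}(a)_+$ with $\|b_k\|\le\|a\|$ and $\omega(b_k)\to0$. Moreover, $A$ has property (TM).*

*Proof.* Fix $a\ne0$ and $n\ge1$. Put $M=\sup_Qd(a)$, and let $\iota$ be the identity function on $(0,1]$.

*Construction.* Suppose that $q\in P_+$ satisfies $0<\hat q<d(a)$, and let $\eta>0$. By Theorem 6 there is $c\ge0$ with $d(c)=\hat q/n$. Strict comparison gives $c\otimes1_n\precsim a$. By (F3), $n\,\widehat{\chi_\delta(c)}>\hat q-\eta$ for some $\delta>0$. Use (F2) to move $\operatorname{Her}(\chi_\delta(c))\otimes M_n$ into $\operatorname{Her}(a)$. We obtain a \*-homomorphism
$$\pi:C_0((0,1])\otimes M_n\to\operatorname{Her}(a)$$
that sends $\iota\otimes x$ to the image of $\chi_\delta(c)\otimes x$. The positive contraction $h=\pi(\iota\otimes1)$ satisfies
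$$\hat q-\eta<\hat h\le d(h)\le\hat q.\tag{5.1}$$
For each $j\ge1$, the map $\varphi_j(x)=\pi(\iota^{1/j}\otimes x)$ is c.p.c. order zero, and $\varphi_j(1)=h^{1/j}$.

*Case 1: $0$ is isolated in the spectrum of $a$.* Then $\operatorname{Her}(a)$ has a unit $p$ and $\omega(a)=0$, so we take $b_k=a$. Apply the construction with $0<\eta<1$ and $q=(1-\eta)p$. For every $\tau\in Q$,
$$\tau\big(a(p-h)^2a\big)=\tau\big((p-h)a^2(p-h)\big)\le\|a\|^2\,\tau(p-h)\le\|a\|^2(M+1)\eta .$$
So $\|a-\varphi_1(1)a\|_2$ can be made arbitrarily small.

*Case 2: $0$ is not isolated in the spectrum of $a$.* Let $0<\varepsilon<\|a\|/2$, and put $q=\min(a/\varepsilon,1)$ by functional calculus. This is not a projection, so faithfulness gives
$$d(a_\varepsilon)\le\widehat{q^2}<\hat q<\widehat{q^{1/2}}\le d(a).$$
Apply the construction with $\eta<\varepsilon$ so small that $\widehat{q^2}<\hat q-\eta$. By (5.1) and strict comparison, $a_\varepsilon\precsim h$. So there is $r\in\operatorname{Her}(a)$ with $r^*r=a_{2\varepsilon}$ and $rr^*\in\operatorname{Her}(h)$.

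By Theorem 2 and (3.1), there is a unitary $u\in\operatorname{Her}(a)^\sim$ such that $b'=u^*rr^*u$ satisfies $\|b'-a_{2\varepsilon}\|<\varepsilon$. Replace $\pi$ by $u^*\pi(\cdot)u$, which preserves (5.1). Now
$$b'\in\operatorname{Her}(h)_+,\qquad\|a-b'\|<3\varepsilon,\qquad\|b'\|=\|a\|-2\varepsilon .$$

Put $b=b'+\varepsilon h\in\operatorname{Her}(a)_+$. Then $\|b\|\le\|a\|$, $\|a-b\|<4\varepsilon$ and $d(b)=d(h)$. By (5.1) and (F3), for all small $\delta$ we have
$$\hat q-\eta<\widehat{\chi_\delta(b)}\le d(b)\le\hat q .$$
Hence $\omega(b)\le\eta<\varepsilon$, which proves the first assertion.

Finally, $h^{1/j}b'\to b'$, so $\|a-\varphi_j(1)a\|<3\varepsilon$ for large $j$. Since $\|x\|_2\le M^{1/2}\|x\|$ on $\operatorname{Her}(a)$, this proves (TM). ∎

**Proof of the Main Theorem.** Theorem 2, applied to $A$ and its hereditary subalgebras, gives stable rank one and almost stable rank one. Together with Theorem 6, this proves (2), (3) and (4). Theorem 7 proves (1) and (5). ∎
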